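\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Ricci flow under an $L^1$ curvature bound]{Short-time existence of the Ricci flow under a scale-invariant $L^1$ curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove short-time existence of the Ricci flow on complete manifolds whose curvature has small scale-invariant $L^1$ averages. If the averages are taken against the heat kernel, no other hypothesis is needed. If they are taken over balls, a local Sobolev inequality suffices. The curvature may be unbounded and the manifold may be collapsed. Our general criterion contains G.~Xu's theorem, which assumes an $L^p$ bound with $p>\frac n2$. We also show that the exponent $1$ cannot be lowered.
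\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ricci flow starting from a Riemannian manifold $(M^n,g_0)$ is a solution of
\begin{equation}\label{RF}
\frac{\partial}{\partial t}g=-2Rc(g),\qquad g(0)=g_0 .
\end{equation}
Hamilton \cite{Ha1} solved (\ref{RF}) for a short time on compact manifolds, and Shi \cite{Shi} did so on complete manifolds of bounded curvature. Using Yang's local Ricci flow \cite{Yang}, G.~Xu \cite{Xu} replaced Shi's pointwise bound by the conditions
\begin{equation}\label{Xu}
\left\{
\begin{aligned}
\Big(\fint_{B_x(4r_0)}|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}{n}}&\le A_0r_0^2\fint_{B_x(4r_0)}|\nabla f|^2,\\
\Big(\fint_{B_x(r_0)}|Rm(g_0)|^{p_0}\Big)^{\frac1{p_0}}&\le K_1,
\end{aligned}\right.
\end{equation}
for all $x\in M$ and $f\in C_0^\infty(B_x(4r_0))$, where $\frac n2<p_0<\infty$.

The critical exponent $\frac n2$, with small norm, was later studied in \cite{CCL,CHL,Martens,CM1,CM2}. Lee and Lee \cite{LL} removed the pointwise curvature assumptions from this theory, and Huang and Peng \cite{HP} removed the volume upper bound. Thus a Sobolev inequality and a small $L^{n/2}$ norm of $Rm$ on unit balls are enough.

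The closest earlier work with exponent $1$ is by Chan and Lee \cite{CL}, who considered
\[
k(x,r)=r^2\fint_{B_x(r)}|Rm(g_0)| .
\]
They obtained a flow when the Dini integral $\int_0^{r_0}k(x,r)\frac{dr}r$ is uniformly small, the sectional curvature is bounded below, and the curvature is almost weakly PIC1 (almost nonnegative if $n=3$). Morrey conditions on the first derivatives of the metric are treated in \cite{LeeLiu}, and surfaces with bounded integral curvature in \cite{FR}.

We show that smallness of $k$ itself is enough, with no Dini condition and no pointwise condition on the curvature.

\begin{theorem}\label{main}
Let $(M^n,g_0)$, $n\ge3$, be complete and let $r_0>0$. Assume that one of the following conditions holds for all $x\in M$ and $0<r\le r_0$.
\begin{enumerate}
\item[(a)] With $p_t$ the heat kernel of $g_0$,
\[
r^2\int_Mp_{r^2}(x,y)\,|Rm(g_0)|(y)\,dV_{g_0}(y)\le\epsilon .
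\]
\item[(b)] $k(x,r)\le\epsilon$, and on each ball $B$ of radius $s\le4r_0$,
\[
\Big(\fint_B|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}\le A_0\fint_B(s^2|\nabla f|^2+f^2),\qquad f\in C_0^\infty(B).
\]
\item[(c)] $\|f\|_{2n/(n-2)}^2\le C_S\|\nabla f\|_2^2$ for $f\in C_0^\infty(B_x(r_0))$, and
\[
C_S^{n/2}\,r^{2-n}\int_{B_x(r)}|Rm(g_0)|\le\epsilon .
\]
\end{enumerate}
If $0<\epsilon\le\epsilon_0$, then (\ref{RF}) has a smooth complete solution on $M\times[0,r_0^2]$, and
\[
\sup_M|\nabla^mRm|(\cdot,t)\le C_m\,\epsilon\,t^{-1-\frac m2},\qquad m\ge0 .
\]
The constants $\epsilon_0>0$ and $C_m$ depend only on $n$ (and $m$), and in case (b) also on $A_0$.
\end{theorem}

If $Rc(g_0)\ge-K g_0$, the Sobolev inequality in (b) holds with $A_0=A_0(n,Kr_0^2)$; see \cite{SC}. Theorem \ref{main} is a consequence of the following criterion.

\begin{theorem}\label{general}
For $n\ge3$ and $2\le q<\infty$ there is $\epsilon_0(n,q)>0$ with the following property. Let $(M^n,g_0)$ be complete, $r_0>0$, $0\le\beta<1$ and $0<\epsilon\le\epsilon_0$. Assume that
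\begin{equation}\label{trace}
\int|Rm(g_0)|\,|\psi|^q\le\frac{\epsilon}{r^2}\Big(\frac r{r_0}\Big)^{2\beta}\int\big(r^q|\nabla\psi|^q+|\psi|^q\big)
\end{equation}
for all $x\in M$, $0<r\le r_0$ and $\psi\in C^1_0(B_x(r))$. Then (\ref{RF}) has a smooth complete solution on $M\times[0,r_0^2]$, and
\[
\sup_M|\nabla^mRm|(\cdot,t)\le C(m,n,q)\,\epsilon\,\Big(\frac t{r_0^2}\Big)^\beta t^{-1-\frac m2},\qquad m\ge0 .
\]
\end{theorem}

The case $q=2$ already contains Xu's theorem.

\begin{cor}\label{corXu}
Let $(M^n,g_0)$ be complete and satisfy (\ref{Xu}), and put $K_2=K_1(A_0r_0^2)^{\frac n{2p_0}}$. Then (\ref{RF}) has a complete solution on $[0,T]$, where
\[
T=\min\big\{r_0^2,\ (\epsilon_0(n,2)/K_2)^{\frac{2p_0}{2p_0-n}}\big\},
\]
and $|\nabla^mRm|\le C(m,n)K_2\,t^{-\frac n{2p_0}-\frac m2}$.
\end{cor}

By H\"older's inequality, the $L^{n/2}$ hypothesis of \cite{HP} also implies (\ref{trace}) with $q=2$. Exponents $q>2$ allow a different behavior: the curvature may concentrate in codimension two. Take a plane cone of angle $2\pi\pm\epsilon$, round off its tip at scale $\eta$, and multiply by $\mathbb R^{n-2}$. These manifolds satisfy (b) and (c), with $C\epsilon$ in place of $\epsilon$, uniformly in $\eta$. But as $\eta\to0$ the Dini integral of $k$ tends to infinity. So does $\sup_{x,\,r\le1}r^2(\fint_{B_x(r)}|Rm|^p)^{1/p}$ for every $p>1$, and so does the best constant in (\ref{trace}) with $q=2$.

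The exponent $1$ is the end of the range.

\begin{prop}\label{sharp}
Let $n\ge3$, $0<p<1$, $\epsilon>0$ and $r_0\ge1$. There is a complete noncompact $(M^n,g_0)$ with bounded nonnegative sectional curvature such that
\[
r^2\Big(\fint_{B_x(r)}|Rm(g_0)|^p\Big)^{1/p}\le\epsilon\qquad(x\in M,\ 0<r\le r_0),
\]
but (\ref{RF}) has no complete solution on $[0,\frac14]$ with $\sup t|Rm|<\infty$.
\end{prop}

The inequality $(\partial_t-\Delta)|Rm|\le C|Rm|^2$ is too weak to prove Theorem \ref{main}. Indeed, if a measure is spread over a plane of codimension two, the square of its heat extension is not integrable in space-time. We use two further facts. First, the reaction term of the curvature cancels against the change of volume when $Rm$ is the curvature tensor of a surface times a flat factor. Second, the Bianchi identity forces $Rm$ to be close to such a tensor wherever it concentrates. Our main task is to make this closeness summable over all scales.

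In section 2 we divide $Rm$ by a positive solution of $\partial_tu=\Delta u+Ru$ and compute the evolution of the quotient. This equation was used to control curvature in \cite{BCW,CL}. The matrix $S$ below is the Harnack quantity of Hamilton \cite{Ha2} and Chow--Hamilton \cite{CH}. In section 3 we construct a weight from the backward heat equation, and in section 4 we prove the local $L^1$ estimate. That a linear differential constraint restricts how a measure can concentrate is the theme of \cite{ADHR}; heat extensions and monotone quantities are applied to such measures in \cite{Sto,DGPR}. In section 5 we construct the flow by the extension method of Hochard \cite{Hoc} and Simon--Topping \cite{ST2}, and we prove the results stated above.

\section{Evolution equations of the normalized curvature}

This section is local, and $C$ denotes a dimensional constant. Our conventions are $R_{ij}=R_{ikjk}$ and $[\nabla_i,\nabla_k]X_j=R_{ikjl}X_l$. We write $F_{ik}$ for the curvature endomorphism $[\nabla_i,\nabla_k]$ acting on tensors. Along a Ricci flow let $\Box=\nabla_t-\Delta$, where $\nabla_t$ is the time derivative in Uhlenbeck's moving orthonormal frames.

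Let $u>0$ be a smooth solution of
\begin{equation}\label{ueq}
\Box u=Ru .
\end{equation}
Put
\[
\ell=\log u,\qquad L=\Box-2\nabla_{\nabla\ell},\qquad w=\frac{Rm}u,\qquad v=u|w|^2=\frac{|Rm|^2}u .
\]
Subscripts on $\ell$ denote covariant derivatives. For any tensor $X$ we have $\Box(uX)=RuX+uLX$. Hence, for functions $f$ and $\varphi$ with $\varphi$ compactly supported in space,
\begin{equation}\label{dual}
\frac d{dt}\int u\varphi f=\int u\varphi\,Lf+\int uf\,(\partial_t+\Delta)\varphi .
\end{equation}

Let $\cC$ be the cone of algebraic curvature tensors
\[
w_{ikjl}=\alpha(\pi_{ij}\pi_{kl}-\pi_{il}\pi_{kj}),
\]
where $\alpha\in\mathbb R$ and $\pi$ is the orthogonal projection onto a $2$-plane. Define
\[
\nu=|w|\operatorname{dist}(w,\cC).
\]
We use the following consequence of the mean value theorem many times.

\smallskip
$(*)$ \emph{A fixed homogeneous polynomial in $w$ of degree $d\ge2$ which vanishes on $\cC$ is bounded by $C|w|^{d-2}\nu$.}
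\smallskip

The curvature satisfies $\Box Rm=R\cdot Rm+Q(Rm)$ for a universal quadratic map $Q$. The product of a surface and a flat space shows that $Q$ vanishes on $\cC$. Also a tensor in $\cC$ is annihilated by its own curvature endomorphisms. Therefore
\begin{equation}\label{weq}
Lw=uQ(w),\qquad|Q(w)|\le C\nu,\qquad|F_{ik}w|\le Cu\nu .
\end{equation}

We introduce the following quantities, summing over repeated indices:
\begin{gather*}
S=\nabla^2\ell+Rc+\frac g{2t},\qquad P_{ij}=w_{iabc}w_{jabc},\qquad\sigma=\langle P,S\rangle,\\
H_{abck}=w_{iabc}S_{ik},\qquad Y_{abc}=w_{iabc}\nabla_iw,\qquad\Sigma=|w|^2g-2P,\\
J=|\nabla^2\ell|+|\nabla\ell|^2+|Rm|+t^{-1}.
\end{gather*}
Here $Y$ has seven indices. When $w\in\cC$, it records the derivatives of $w$ along the curved plane.

Regard $w$ as a $2$-form in its first two indices. The second Bianchi identity for $uw$ reads
\begin{equation}\label{bianchi}
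\nabla\ell\wedge w=-e_m\wedge\nabla_mw .
\end{equation}
For a covector $\xi$ we have $|\xi\wedge w|^2=3\Sigma(\xi,\xi)$ and $\xi_kw=\iota_k(\xi\wedge w)+\xi\wedge\iota_kw$. Take $\xi=\nabla\ell$, and multiply the second identity by $\nabla_kw$. This gives
\begin{equation}\label{tang}
0\le\Sigma(\nabla\ell,\nabla\ell)\le C|\nabla w|^2,\qquad
|w|\,|\nabla_{\nabla\ell}w|\le C\big(|\nabla w|^2+|\nabla\ell||Y|\big).
\end{equation}

\begin{lemma}\label{evol}
Along the Ricci flow,
\begin{align}
\big|L|w|^2+2|\nabla w|^2\big|&\le C|Rm|\nu,\label{e1}\\
L|\nabla w|^2+2|\nabla^2w|^2&\le CJ|\nabla w|^2+Cu|\nabla\ell||\nabla w|\nu,\label{e2}\\
t^{-1}|L(tY)|&\le C(|H|+|\nabla^2w|)|\nabla w|+C|Rm||Y|\label{e3}\\
&\quad+C\big(|Rm||\nabla\ell|+u|\nabla w|\big)\nu,\nonumber
\end{align}
and $t^{-2}L(t^2\sigma)=2|H|^2-2\langle\nabla P,\nabla S\rangle+E$, where
\begin{equation}\label{e4}
|E|\le CJ|\nabla w|^2+C|Rm|\big(J\nu+|\nabla\ell||Y|+|\nabla Y|\big).
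\end{equation}
\end{lemma}

\begin{proof}
Inequality (\ref{e1}) follows from (\ref{weq}). For a tensor $X$, both $[\nabla_t,\nabla_i]X$ and $[\Delta,\nabla_i]X$ contain the terms $R_{ik}\nabla_kX+(\nabla_kF_{ki})X$, which cancel in $[\Box,\nabla_i]X$. What remains is $[\Box,\nabla_i]X=2F_{ik}\nabla_kX$, with $F_{ik}$ acting on the indices of $X$. Thus
\begin{equation}\label{comm}
L\nabla_iX=\nabla_iLX+2\ell_{ik}\nabla_kX+2F_{ik}(\nabla_kX+\ell_kX).
\end{equation}
Taking $X=w$ and using (\ref{weq}) gives (\ref{e2}). It also gives
\begin{align*}
t^{-1}L(tY)_{abc}={}&2H_{abck}\nabla_kw-2\nabla_kw_{iabc}\nabla_k\nabla_iw+uQ(w)_{iabc}\nabla_iw\\
&+w_{iabc}\big[\nabla_i(uQ(w))-2R_{ik}\nabla_kw+2F_{ik}\nabla_kw+2\ell_kF_{ik}w\big].
\end{align*}
The tensors $R_{ik}\nabla_kw$ and $F_{ik}\nabla_kw$ are sums of contractions of $uY$. Moreover
\[
|w_{iabc}\nabla_i(uQ(w))|\le C|Rm|(|\nabla\ell|\nu+|Y|).
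\]
This proves (\ref{e3}).

Next, $L\ell=R-|\nabla\ell|^2$, so (\ref{comm}) gives $L\nabla\ell=\nabla R$ and then
\[
L\ell_{ij}=\nabla_i\nabla_jR+2\ell_{ik}\ell_{kj}+2R_{ikjl}(\ell_{kl}+\ell_k\ell_l).
\]
Also $LR_{ij}=2R_{ikjl}R_{kl}-2\ell_k\nabla_kR_{ij}$. Write $R=us$, $Rc=u\rho$ and $S'=\nabla^2\ell+Rc$. Adding the two equations, we find
\[
t^{-2}L(t^2S)=2S^2+u(E^1+E^2+E^3+E^4),
\]
where
\begin{align*}
E^1_{ij}&=2w_{ikjl}S'_{kl}+sS'_{ij}-2(S'\rho+\rho S')_{ij},\qquad E^2=u(2\rho^2-s\rho),\\
E^3_{ij}&=s\ell_i\ell_j+2w_{ikjl}\ell_k\ell_l-2|\nabla\ell|^2\rho_{ij},\\
E^4_{ij}&=\ell_i\nabla_js+\ell_j\nabla_is+\nabla_i\nabla_js-2\ell_k\nabla_k\rho_{ij}.
\end{align*}
On $\cC$ we have $P=2\alpha^2\pi$, $\rho=\alpha\pi$, $s=2\alpha$ and $\Sigma=4\alpha^2(g-\pi)$. Hence, for arbitrary $S'$ and $\nabla\ell$, the three expressions
\[
\langle P,E^1\rangle,\qquad\langle P,E^2\rangle,\qquad\langle P,E^3\rangle+s\Sigma(\nabla\ell,\nabla\ell)
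\]
vanish on $\cC$. By $(*)$ and (\ref{tang}),
\[
|\langle P,E^1+E^2+E^3\rangle|\le C|w|(J\nu+|\nabla w|^2).
\]
By (\ref{tang}) and the identity $w_{jabc}\nabla_i\nabla_jw=\nabla_iY_{abc}-\nabla_iw_{jabc}\nabla_jw$,
\[
|\langle P,E^4\rangle|\le C|w|\big(|\nabla\ell||Y|+|\nabla Y|+|\nabla w|^2\big).
\]
Finally $\langle P,S^2\rangle=|H|^2$ and $|LP|\le C(|\nabla w|^2+|Rm|\nu)$. The product rule now gives (\ref{e4}).
\end{proof}

The next lemma bounds $\nu$. It is essential that $H$ enters quadratically.

\begin{lemma}\label{nulemma}
$\ t^{-1}\nu\le C\big(t|H|^2+|\nabla w|^2+|\nabla\ell||Y|+|\nabla Y|+|Rm|\nu\big)$.
\end{lemma}

\begin{proof}
We first claim that for every algebraic curvature tensor $w$ and every $4$-tensor $B$,
\begin{equation}\label{alg}
\nu\le C(|\Pi|+|B|^2),\qquad\text{where}\quad\Pi_{abc}=(w_{mabc}-B_{abcm})\,e_m\wedge w .
\end{equation}
We may assume $|w|=1$. If $B=0$ and $\Pi=0$, then each $2$-form $w_{\cdot\cdot pq}$ is divisible by each covector $w_{\cdot abc}$. These covectors span a space of dimension at least two. So they span a plane, and $w\in\cC$. By compactness, (\ref{alg}) holds outside any fixed neighborhood of $\cC$.

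Near $\cC$, write $w=w_0+\eta$, where $w_0$ is a nearest point of $\cC$, with plane $e_1\wedge e_2$. Consider the components of $\Pi$ whose last pair of indices is $\{p,q\}\ne\{1,2\}$. They give
\[
|\Pi|\ge c\sum_{m=1,2}\ \sum_{\{p,q\}\ne\{1,2\}}|e_m\wedge\eta_{\cdot\cdot pq}|-C(|\eta|+|B|)|\eta| .
\]
The double sum is a norm on the normal space of $\cC$ at $w_0$. Indeed, if it vanishes, then $\eta_{ijpq}=0$ whenever neither pair is $\{1,2\}$. The first Bianchi identity then gives $\eta_{12pq}=0$ for $p,q\ge3$. The remaining components $\eta_{1212}$ and $\eta_{12ip}$, $i\le2<p$, vanish because $\eta$ is normal to $\cC$. Thus $|\eta|\le C(|\Pi|+|B||\eta|)$ for small $\eta$, and (\ref{alg}) follows from Young's inequality.

Now apply $w_{iabc}\nabla_i$ to (\ref{bianchi}):
\[
w_{iabc}\ell_{im}\,e_m\wedge w=-\nabla\ell\wedge Y_{abc}-e_m\wedge\big(\nabla_mY_{abc}-\nabla_mw_{iabc}\nabla_iw+w_{iabc}F_{im}w\big).
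\]
Substitute $2t\ell_{im}=2tS_{im}-2tR_{im}-\delta_{im}$. By $(*)$, $|w_{iabc}R_{im}e_m\wedge w|\le C|Rm|\nu$. So with $B=2tH$ we get
\[
|\Pi|\le Ct\big(|\nabla\ell||Y|+|\nabla Y|+|\nabla w|^2+|Rm|\nu\big),
\]
and (\ref{alg}) completes the proof.
\end{proof}

\section{Pointwise estimates and the weight function}

We first record a standard cut-off construction.

\begin{lemma}\label{cutoff}
Suppose that the $3\rho$-neighborhood of a set $X$ is relatively compact and that $|Rm|\le\rho^{-2}$ on it. Then there is a smooth function $0\le\phi\le1$, equal to $1$ on $X$ and supported in the $2\rho$-neighborhood of $X$, with $\rho|\nabla\phi|+\rho^2|\nabla^2\phi|\le C(n)$. The metric $\phi^{-2}g$ on $\{\phi>0\}$ is complete and has $|Rm|\le C_0(n)\rho^{-2}$, where $C_0\ge1$.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta\ge0$, equal to $1$ near $0$ and supported in $[0,1)$. Let $\Gamma(x,y)=\sum_\gamma\zeta(|\gamma|/\rho)$, summed over the geodesics from $x$ to $y$. Put $\phi(x)=\int_{X'}\Gamma(x,y)dy\big/\int\Gamma(x,y)dy$, where $X'$ is the $\rho$-neighborhood of $X$. These geodesics have no conjugate points. By the Rauch and Hessian comparison theorems, the denominator is comparable to $\rho^n$, and the $j$-th derivatives of both integrals are at most $C\rho^{n-j}$ for $j\le2$. Completeness of $\phi^{-2}g$ holds because $\phi$ is Lipschitz. Its curvature is at most $C(\phi^2|Rm|+\phi|\nabla^2\phi|+|\nabla\phi|^2)$.
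\end{proof}

In the rest of this section and in section 4, $g(t)$, $t\in[0,1]$, is a smooth Ricci flow on a possibly incomplete manifold $U$, and $u$ is a smooth solution of (\ref{ueq}) on $U\times[0,1]$. We write $d_t$ and $B_t(x,r)$ for distances and balls of $g(t)$. We assume, for some $\lambda\in(0,1]$ and $x_0\in U$, that
\begin{equation}\label{stand}
\lambda\le u\le\frac1t,\qquad v\le\frac{a^2}t,\qquad B_0\big(x_0,A\log(e/\lambda)\big)\Subset U .
\end{equation}
There is a large parameter $b$, which will be the radius of a cut-off function. The number $a>0$ is small and $A$ is large, both depending on $n,q,b$. \emph{The constants $C,c$ depend only on $n$ and $q$.} Put
\[
\Lambda=1-\log(tu)\ge1,\qquad h=\Lambda^{-2}.
\]
Then $|Rm|=\sqrt{uv}\le a\sqrt{u/t}\le a/t$. We use the following standard consequences of this bound.

(i) In the barrier sense,
\[
-Ct^{-1/2}\le\partial_td_t\le Ca\,d_t/t,\qquad\Delta d_t^2\le C\big(1+\sqrt{a/t}\,d_t\big);
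\]
see \cite[Lemma 8.3]{Per}. Also $B_t(x,r)\subset B_s(x,r+C\sqrt{at})$ for $s\le t$; see \cite[Corollary 3.3]{ST1}. Every point used below is reached from $x_0$ in a bounded number of steps, each inside a $g(t)$-ball of radius at most $C(b+\sqrt{\log(e/\lambda)})$ for some $t$. So for large $A$ all our arguments take place well inside the ball in (\ref{stand}).

(ii) Shi's estimates give $|\nabla^jRm|\le C_ja\,t^{-1-j/2}$. By a \emph{cylinder} at $(x,t)$ we mean a parabolic cylinder whose radius is a small dimensional multiple of $\sqrt t$. After pulling back by $\exp_x$ and rescaling, the flow is uniformly smooth on a Euclidean cylinder. Thus the interior estimates, the Harnack inequality and the mean value inequality for linear parabolic equations hold with dimensional constants. Averages of nonnegative functions and of their pullbacks are comparable, up to a bounded change of radius. Hence no injectivity radius bound is needed.

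\begin{lemma}\label{point}
We have $J\le C\Lambda/t$, and $\Lambda$ varies by a bounded factor on each cylinder. Moreover
\begin{gather}
u|\nabla^jw|^2\le Ca^2t^{-1}(\Lambda/t)^j\qquad(j=0,1,2),\label{crude}\\
t|Rm|+t^{3/2}u|\nabla w|\le Ca\Lambda^{-3}.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
We have $L|\nabla\ell|^2\le2|\nabla R||\nabla\ell|$ and $L\Lambda=|\nabla\ell|^2-R-1/t$. So $G=|\nabla\ell|^2/\Lambda$ satisfies
\[
\Box G\le-\tfrac12G^2+Ct^{-2}+2|\nabla\ell||\nabla G| .
\]
Fix $(x,t)$. On the time interval $[t/2,t]$ we have $\Lambda\le\Lambda^*=\log(2e/\lambda t)$, and $t\Lambda^*\le C\log(e/\lambda)$. By (i) there is a space-time cut-off $\zeta$ of spatial radius $2\sqrt{t\Lambda^*}$, with $\zeta(x,t)=1$ and $\zeta(\cdot,t/2)=0$, such that $\Box\zeta\le C/t$ and $|\nabla\zeta|^2\le C\zeta/(t\Lambda^*)$. At a maximum of $\zeta G$,
\[
(\zeta G)^2\le C\big(t^{-2}+t^{-1}\zeta G+t^{-1/2}(\zeta G)^{3/2}\big).
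\]
Hence $G\le C/t$. In other words, $\sqrt\Lambda$ is $Ct^{-1/2}$-Lipschitz at time $t$.

It follows that $u(\cdot,t)\le Cu(x,t)$ on the ball of radius $\sqrt{t/\Lambda(x,t)}$ about $x$. The Harnack inequality gives $u(y,s)\le Cu(y,t)$ for $t/2\le s\le t$. So $u\le Cu(x,t)$ and $|Rm|\le Ca\sqrt{u(x,t)/t}$ on a backward parabolic cylinder of radius $c\sqrt{t/\Lambda(x,t)}$. Interior estimates for the linear equations satisfied by $u$ and $Rm$ give
\[
|\nabla^ju|\le C(\Lambda/t)^{j/2}u,\qquad|\nabla^jRm|\le Ca(\Lambda/t)^{j/2}\sqrt{u/t}\qquad(j\le2).
\]
These imply (\ref{crude}), $J\le C\Lambda/t$ and $|\partial_t\Lambda|\le C\Lambda/t$. Since $tu=e^{1-\Lambda}$, (\ref{small}) follows.
\end{proof}

Choose a smooth domain $\Omega$ with $B_1(x_0,b)\subset\Omega\subset B_1(x_0,2b)$. Let $V$ solve the backward problem
\begin{equation}\label{Veq}
(\partial_t+\Delta)V=-\frac h{t^2}\ \text{ on }\Omega\times(0,1),\qquad V=0\ \text{ on }\partial\Omega\text{ and at }t=1 .
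\end{equation}
Our weight is $W=tV$.

\begin{lemma}\label{weight}
On $B_1(x_0,b/2)\times(0,\frac12]$,
\[
c\Lambda^{-2}\le W\le C\Lambda^{-1},\qquad\sqrt t\,|\nabla W|\le C\Lambda^{-1},\qquad t|\nabla W|^2\le CW .
\]
\end{lemma}

\begin{proof}
By the maximum principle, $0\le V\le1/t$. The lower bound for $W$ holds because the source in (\ref{Veq}) varies by a bounded factor on each cylinder. We prove $W\le C/\Lambda$ on all of $\Omega\times(0,1)$. The interior gradient estimate then gives the other two bounds.

Fix $(x,t)$ and put $\Lambda_0=\Lambda(x,t)$. We may assume that $\Lambda_0$ is large. By the Lipschitz bound for $\sqrt\Lambda$, we have $\Lambda(\cdot,t)\ge\Lambda_0/2$ on $B_t(x,\rho)$, where $\rho^2=ct\Lambda_0\ge t$. For $s\in[t,1]$ put $D=d_s(x,\cdot)^2+s$. By (i),
\begin{equation}\label{Dineq}
\Box\sqrt D\ge-C_1s^{-1/2},\qquad(\partial_s+\Delta)D\le C+CaD/s .
\end{equation}
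Let $\xi=\rho-\sqrt D-2C_1\sqrt s$, so that $\Box\xi\le0$ and $|\nabla\xi|\le1$. On the region $\{\xi\ge6\sqrt s\}$ consider
\[
u_1=s^{-1}e^{5-\xi^2/8s},\qquad u_2=st^{-2}e^{1-\Lambda_0/2}.
\]
We have $\Box u_1\ge\big(\frac{\xi^2}{16s^2}-\frac1s\big)u_1\ge Ru_1$ and $\Box u_2\ge Ru_2$. Also $u\le u_1$ on the lateral boundary, and $u\le u_2$ at $s=t$. Hence $u\le u_1+u_2$ on this region.

Where $D\le c'\rho^2$, with $c'$ small, we have $\xi\ge\rho/2\ge6\sqrt s$ and $s/t\le\Lambda_0$. There we conclude that $\Lambda\ge c\rho^2/s$. Since $s\le D$ and $h\le1$, it follows that
\[
h\le CD^2\rho^{-4}\qquad\text{on }\Omega\times[t,1].
\]
By (\ref{Dineq}), $(\partial_s+\Delta)(D^2/s)\le C_2-D^2/(2s^2)$ when $a$ is small. So for large $C_3$,
\[
\rho^{-2}+C_3\rho^{-4}\big(D^2/s+C_2(\rho^2-s)\big)
\]
is a supersolution of (\ref{Veq}) for $t\le s\le\min\{1,\rho^2\}$. It dominates $V$ on $\partial\Omega$ and at the final time. Evaluating at $(x,t)$ gives $V\le C\rho^{-2}$, that is, $W\le C/\Lambda_0$.
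\end{proof}

\section{Local $L^1$ curvature estimates}

We keep the assumptions of section 3. Lemma \ref{cutoff}, applied to $g(1)$, gives a time-independent cut-off $\phi$ which equals $1$ on $B_1(x_0,b/4)$ and is supported in $B_1(x_0,b/2)$. Put $\mathsf V=\Vol_{g(1)}B_1(x_0,1)$. We integrate the bounds for $Rc$ and $\nabla Rc$ from $t$ to $1$ and use volume comparison at time $1$. For small $a$ this gives
\begin{equation}\label{phi}
\begin{gathered}
|\nabla\phi|\le Cb^{-1}t^{-\frac1{16q}},\qquad|\nabla^2\phi|\le Cb^{-1}t^{-\frac9{16}},\\
\Vol_{g(t)}(\operatorname{supp}\phi)\le Cb^nt^{-\frac1{16}}\mathsf V .
\end{gathered}
\end{equation}
Let $N=2n+2q+34$, and define
\[
\chi=\phi^N,\qquad\kappa=|\Delta\chi|+\frac{|\nabla\chi|^2}\chi+\frac{|\nabla\chi|}{\sqrt t},\qquad\cG=\{\phi\ge b^{-1/2}t^{1/8}\}.
\]
By (\ref{phi}),
\begin{equation}\label{kappa}
\kappa\le Cb^{-1/2}t^{-3/4}\chi\ \text{ on }\cG,\qquad\chi+\kappa\le Cb^{-n-1}t^3\ \text{ off }\cG .
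\end{equation}
For large $b$, the function $\chi$ varies by a bounded factor on each cylinder that meets $\cG$.

\begin{prop}\label{L1}
If $b\ge b_0(n,q)$, then
\[
\sup_{0\le t\le1}\int\chi v\,dV_{g(t)}\le C\int\chi v\,dV_{g(0)}+Ca^2b^{-1}\mathsf V .
\]
\end{prop}

\begin{proof}
Double integrals are taken over $U\times(0,\frac12]$. Put $Z=\nu+\sqrt t\,|Y|+t|\nabla Y|$, let $\cM_0=\int\chi v\,dV_{g(0)}$, and define
\begin{align*}
\cM&=\sup_{t\le1/2}\int\chi v,&\cD_1&=\iint\chi u|\nabla w|^2,\\
\cD_2&=\iint\chi u\,tW|\nabla^2w|^2,&\cH&=\iint\chi u\,tW|H|^2,\\
\cY&=\iint\chi u\frac h{\sqrt{tW}}|Y|,&\cZ&=\iint\chi u\,h\frac Zt .
\end{align*}
The errors caused by the cut-off will be bounded by
\[
\cE=\iint\Big(v+\frac t\Lambda u|\nabla w|^2\Big)\kappa+a^2\iint_{\cG^c}\chi t^{-2}.
\]
By (\ref{crude}), (\ref{phi}) and (\ref{kappa}),
\begin{equation}\label{Ebound}
\cE\le Cb^{-1/2}(\cM+\cD_1)+Ca^2b^{-1}\mathsf V .
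\end{equation}
The flow and $u$ are smooth up to $t=0$, and $\Lambda\sim|\log t|$ there. So all these quantities except possibly $\cH$ are finite. Finiteness of $\cH$ is part of Step 4. Since $W\le C/\Lambda$ and $t|\nabla\ell|^2\le C\Lambda$,
\begin{equation}\label{Yuse}
\iint\chi uh\big(|\nabla\ell|+t^{-1/2}\big)|Y|\le C\cY .
\end{equation}

\emph{Step 1. Derivatives of $w$.} Apply (\ref{dual}) with $\varphi=\chi$ and $f=|w|^2$, and use (\ref{e1}) and (\ref{small}). Then apply it with $\varphi=\chi t^2V$ and $f=|\nabla w|^2$, and use (\ref{e2}) and (\ref{small}). In the second computation $(\partial_t+\Delta)(t^2V)\le2W$ and $tWJ\le C$. We obtain
\begin{equation}\label{s1}
\cM+\cD_1+\cD_2\le CI,\qquad\text{where}\quad I=\cM_0+a\cZ+\cE .
\end{equation}

\emph{Step 2. The estimate of $\cY$.} Let $\cJ=\iint\chi u\sqrt V\,|L(tY)|$. By (\ref{e3}), (\ref{small}) and the Cauchy--Schwarz inequality,
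\begin{equation}\label{s2a}
\cJ\le C\sqrt{(\cH+\cD_2)\cD_1}+Ca\cZ .
\end{equation}
From (\ref{Veq}),
\[
(\partial_t+\Delta)\sqrt V=-\frac h{2t^2\sqrt V}-\frac{|\nabla V|^2}{4V^{3/2}} .
\]
The last term absorbs the cross term with $\nabla\chi$, so
\[
(\partial_t+\Delta)(\chi\sqrt V)\le-\frac{\chi h}{2t^2\sqrt V}+\kappa\sqrt V .
\]
Apply (\ref{dual}) with $\varphi=\chi\sqrt V$ and $f=t|Y|$, using Kato's inequality $L|tY|\le|L(tY)|$ in the sense of distributions. The boundary term at $t=0$ vanishes, and the one at $t=\frac12$ has a favorable sign. Since $u\sqrt{tW}|Y|\le v+tWu|\nabla w|^2$, we get
\begin{equation}\label{s2}
\cY\le C(\cJ+\cE).
\end{equation}

\emph{Step 3. The integral of $\sigma$.} Call a quantity \emph{admissible} if its absolute value is at most $C(I+\cY)$. We claim that $\iint\chi uh\sigma$ is admissible.

We have $\nabla(\Lambda^{-1})=h\nabla\ell$ and
\[
(\partial_t+\Delta)\Lambda^{-1}=h\Big(\Delta\ell+R+\frac1t\Big)+\frac1u\dv(uh\nabla\ell).
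\]
Since $\operatorname{tr}P=|w|^2$,
\[
|w|^2\Big(\Delta\ell+R+\frac1t\Big)=2\sigma+\langle\Sigma,\nabla^2\ell\rangle+\langle\Sigma,Rc\rangle .
\]
Apply (\ref{dual}) with $\varphi=\chi\Lambda^{-1}$ and $f=|w|^2$. By (\ref{e1}) and (\ref{s1}), $\iint\chi v(\partial_t+\Delta)\Lambda^{-1}$ is admissible. After an integration by parts, the divergence term contributes $-\iint\chi uh\nabla\ell\cdot\nabla|w|^2$ and a term bounded by $C\cE$. This is admissible by (\ref{tang}) and (\ref{Yuse}). The contribution of $\langle\Sigma,Rc\rangle$ is admissible, since $|\langle\Sigma,Rc\rangle|\le C|Rm|\nu$ by $(*)$.

It remains to treat $\iint\chi uh\langle\Sigma,\nabla^2\ell\rangle$. Integrate by parts, noting that $\nabla(uh)=u(h+2\Lambda^{-3})\nabla\ell$. By (\ref{tang}), up to admissible terms we are left with $-\iint\chi uh\,\nabla\ell\cdot\dv\Sigma$. Now
\[
\dv\Sigma=\nabla|w|^2-4X'-2(X-X'),
\]
where
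\[
X_j=w_{jabc}\nabla_iw_{iabc},\qquad X'_j=w_{iabc}\nabla_iw_{jabc}.
\]
The term $\nabla|w|^2$ was treated above. The term $X'$ is a contraction of $Y$, so (\ref{Yuse}) applies to it. In $\dv(X-X')$ the second derivatives combine to $w_{jabc}[\nabla_j,\nabla_i]w_{iabc}$. So by (\ref{weq}),
\[
|\dv(X-X')|\le C(|\nabla w|^2+|Rm|\nu).
\]
The function $\Phi=\int_0^u(1-\log(ty))^{-2}dy$ satisfies $\nabla\Phi=uh\nabla\ell$ and $0\le\Phi\le uh$. Therefore
\[
\iint\chi uh\,\nabla\ell\cdot(X-X')=-\iint\Phi\,\big(\chi\dv(X-X')+\nabla\chi\cdot(X-X')\big)
\]
is admissible. This proves the claim.

\emph{Step 4. The estimate of $\cH$.} Apply (\ref{dual}) with $\varphi=\chi V$ and $f=t^2\sigma$:
\begin{align*}
\frac d{dt}\int\chi uWt\sigma={}&\int\chi u\,tW\big(2|H|^2-2\langle\nabla P,\nabla S\rangle+E\big)-\int\chi uh\sigma\\
&+\int u\,t\sigma\,(2\nabla W\cdot\nabla\chi+W\Delta\chi).
\end{align*}
We have $t|\sigma|\le C\Lambda|w|^2$. So by Lemma \ref{weight}, the boundary terms in time are at most $C\cM$, and the last line contributes at most $C\cE$. By (\ref{e4}) and (\ref{small}),
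\[
tW|E|\le C|\nabla w|^2+CahZ/t .
\]
In the term $\langle\nabla P,\nabla S\rangle$ we move the derivative off $S$. Note that
\[
|\langle\nabla_kP,S\rangle|\le2|H||\nabla w|,\qquad|\langle\Delta P,S\rangle|\le C|H||\nabla^2w|+CJ|\nabla w|^2 .
\]
Hence this term is bounded by the integral of
\[
C\chi u\,tW\Big[|H|\Big(|\nabla^2w|+\Big(|\nabla\ell|+\frac{|\nabla W|}W+\frac{|\nabla\chi|}\chi\Big)|\nabla w|\Big)+J|\nabla w|^2\Big].
\]
Since $tWJ\le C$ and $t|\nabla W|^2\le CW$, this expression is at most
\[
\chi u\,tW|H|^2+C\chi u\big(tW|\nabla^2w|^2+|\nabla w|^2\big)+C\frac t\Lambda u|\nabla w|^2\kappa .
\]
Absorb the first term, integrate over $[t_0,\frac12]$ and let $t_0\to0$. With Step 3 we obtain
\begin{equation}\label{s4}
\cH\le C(I+\cY).
\end{equation}

\emph{Step 5. The estimate of $\cZ$.} The tensor $\Xi=tuY$ satisfies $\Box\Xi=R\Xi+uL(tY)$. Let $\mathsf Q$ be a backward cylinder at time $t$, and let $\mathsf Q^*$ be a fixed enlargement with the same top time. The interior $L^1$ gradient estimate is
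\[
\iint_{\mathsf Q}|\nabla\Xi|\le C\iint_{\mathsf Q^*}\big(t^{-1/2}|\Xi|+t^{1/2}|\Box\Xi|\big).
\]
It follows, in the charts of (ii), from Duhamel's formula and the Gaussian bounds for derivatives of the fundamental solution. Thus
\[
\iint_{\mathsf Q}u|\nabla Y|\le C\iint_{\mathsf Q^*}u\Big(\big(|\nabla\ell|+t^{-1/2}\big)|Y|+t^{-1/2}|L(tY)|\Big).
\]
Cover $\cG\cap\{t\le\frac12\}$ by such cylinders, with top times at most $\frac12$, so that the enlargements have bounded overlap. The weight $\chi h$ varies by a bounded factor on each enlargement, and $ht^{-1/2}\le C\sqrt V$. Off $\cG$ we use the bound $hu|\nabla Y|\le Ca^2t^{-2}$, which follows from (\ref{crude}). Summing and using (\ref{Yuse}), we get
\[
\iint\chi uh|\nabla Y|\le C(\cY+\cJ+\cE).
\]
In Lemma \ref{nulemma} the last term can be absorbed, because $t|Rm|\le a$. Since $h\le CW$, that lemma now gives
\begin{equation}\label{s5}
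\cZ\le C(\cH+\cD_1+\cY+\cJ+\cE).
\end{equation}

\emph{Step 6. Conclusion.} By (\ref{s1}), (\ref{s2a}) and (\ref{s2}), $\cY+\cJ\le C\sqrt{\cH I}+CI$. Then (\ref{s4}) gives $\cH\le CI$, and (\ref{s5}) gives
\[
\cZ\le CI=C(\cM_0+a\cZ+\cE).
\]
For small $a$ it follows that $\cM+\cD_1\le C(\cM_0+\cE)$. For large $b$, (\ref{Ebound}) then proves the proposition on $[0,\frac12]$. On $[\frac12,1]$ we have $\Box v\le Cv$ by (\ref{e1}). So (\ref{kappa}) gives $\frac d{dt}\int\chi v\le C\int\chi v+Ca^2b^{-1}\mathsf V$, and Gronwall's inequality finishes the proof.
\end{proof}

We now bring in the initial condition, and improve the upper bounds in (\ref{stand}).

\begin{prop}\label{improve}
Let $b\ge b_0(n,q)$ and $K=b^{n+1}$. Assume (\ref{stand}), with $a\le a_0(n,q,b)$ and $A=A(n,q,b)$. Assume also that at $t=0$,
\[
\frac{|Rm|}a\le u\le\frac{|Rm|}a+\frac1K,\qquad\int|Rm||\psi|^q\le\frac aK\int\big(|\nabla\psi|^q+|\psi|^q\big)
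\]
for all $\psi\in C_0^1(B_0(x_0,b))$. Then
\[
(u+a^{-2}v)(x_0,1)\le C(n,q)\,b^{-1}.
\]
\end{prop}

\begin{proof}
By (\ref{dual}) and (\ref{kappa}),
\[
\Big|\frac d{dt}\int\chi u\Big|\le Ct^{-3/4}\int\chi u+Cb^{-1}\mathsf V .
\]
Hence for all $s,t\in[0,1]$,
\begin{equation}\label{mass}
\int\chi u\,dV_{g(s)}\le C\int\chi u\,dV_{g(t)}+Cb^{-1}\mathsf V .
\end{equation}
Taking $t=1$, where $u\le1$, we get $\int\chi u\,dV_{g(s)}\le Cb^n\mathsf V$.

Let $\psi=\phi^{N/q}$, which is supported in $B_0(x_0,b)$ by (i). Put
\[
\Psi(s)=\int\big(|\nabla\psi|_{g(s)}^q+\psi^q\big)dV_{g(s)} .
\]
We use $N-q\ge N/2$, the bound $|Rm|\le a\sqrt{u/s}$, and (\ref{phi}):
\begin{align*}
|\Psi'(s)|&\le Cs^{-1/16}\int|Rm|\sqrt\chi\\
&\le Cs^{-9/16}\Big(\int\chi u\Big)^{1/2}\Vol_{g(s)}(\operatorname{supp}\phi)^{1/2}\le Cs^{-3/4}b^n\mathsf V .
\end{align*}
Since $\Psi(1)\le Cb^n\mathsf V$, also $\Psi(0)\le Cb^n\mathsf V$. The initial conditions now give $v\le a^2u$ at $t=0$, and
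\[
\int\chi u\,dV_{g(0)}\le2K^{-1}\Psi(0)\le Cb^{-1}\mathsf V .
\]
By (\ref{mass}) and Proposition \ref{L1}, $\int\chi(u+a^{-2}v)\le Cb^{-1}\mathsf V$ for all $t\in[0,1]$. The function $f=u+a^{-2}v$ satisfies $\Box f\le Cf$ for $t\ge\frac12$. The mean value inequality at $(x_0,1)$ completes the proof.
\end{proof}

\section{Short-time existence of the Ricci flow}

We use Shi's theorem \cite{Shi} in the following form: a complete metric with $|Rm|\le k$ has a complete Ricci flow on $[0,c(n)/k]$ with $|Rm|\le2k$. We also use Chen's local estimate \cite[Theorem 3.1 and Corollary 3.2]{Chen}; see also \cite[Section 4]{ST2}. It says that if $|Rm|\le C/t$ on a relatively compact ball, then on a smaller ball the curvature and its derivatives are bounded up to $t=0$, in terms of $C$ and the initial metric on the ball.

\begin{proof}[Proof of Theorem \ref{general}]
Scale so that $r_0=1$. Let $\theta=(2C_0)^{-2}$, with $C_0$ from Lemma \ref{cutoff}. Fix $b=b(n,q)$ so large that the bound in Proposition \ref{improve} is at most $\theta$. Put $a=Kb^q\epsilon$, which is as small as we need if $\epsilon_0$ is small. Let
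\[
u_0=\big(a^{-2}|Rm(g_0)|^2+K^{-2}\big)^{1/2},\qquad y(t)=(\sqrt K+\sqrt t)^{-2}.
\]
Fix $o\in M$. We say that $\mathsf P(\varrho,\tau)$ holds if on $B_0(o,\varrho)\times[0,\tau]$ there are a smooth Ricci flow starting from $g_0$, and a smooth solution of (\ref{ueq}) starting from $u_0$, such that
\begin{equation}\label{ind}
y(t)\le u\le t^{\beta-1},\qquad v\le a^2t^{\beta-1}.
\end{equation}
For each $\varrho$, the statement $\mathsf P(\varrho,\tau)$ holds for all sufficiently small $\tau$. To see this, complete a larger ball by Lemma \ref{cutoff}, run Shi's flow, and solve (\ref{ueq}). Then $u$ and $v$ are bounded and $u\ge K^{-1}-O(t)$, which gives (\ref{ind}) for small $t$.

We claim that for $\tau\le b^{-2}/2$, $\mathsf P(\varrho,\tau)$ implies $\mathsf P(\varrho',2\tau)$, where
\begin{equation}\label{loss}
\varrho'=\varrho-A\sqrt\tau\log\frac{4eK}\tau-5\rho,\qquad\rho=(\theta a\tau^{\beta-1})^{-1/2}.
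\end{equation}
Consider the rescaled flow $\tau^{-1}g(\tau t)$ and the function $\tau^{1-\beta}u(\tau t)$. They satisfy (\ref{stand}) with $a\tau^\beta$ in place of $a$ and with $\lambda=\tau/4K$. By the choice of $u_0$, and by (\ref{trace}) with $r=b\sqrt\tau$, they also satisfy the initial conditions of Proposition \ref{improve}. Thus at time $\tau$, on $B_0(o,\varrho'+5\rho)$,
\[
u\le\theta\tau^{\beta-1},\qquad v\le\theta a^2\tau^{\beta-1},\qquad|Rm|\le\rho^{-2}.
\]

Apply Lemma \ref{cutoff} to $g(\tau)$ and $X=B_0(o,\varrho'+\rho)$; the required neighborhood lies in the ball above by (i). We obtain a complete metric with $|Rm|\le C_0\rho^{-2}$ which agrees with $g(\tau)$ on $X$. As $a$ is small, Shi's flow from this metric exists on $[\tau,2\tau]$ and has $|Rm|\le a/\tau$. Along it, let $\hat u$ be the bounded solution of (\ref{ueq}) with
\[
\hat u(\tau)=\zeta u(\tau)+(1-\zeta)\theta\tau^{\beta-1}.
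\]
Here $\zeta\in C_0^\infty(X)$, $0\le\zeta\le1$, and $\zeta=1$ on $B_0(o,\varrho')$. Put $\hat v=|Rm|^2/\hat u$. At time $\tau$ we have $\hat u\ge u$ on $X$ and $\hat u=\theta\tau^{\beta-1}$ outside $X$. Hence
\[
y(\tau)\le\hat u\le\theta\tau^{\beta-1},\qquad\hat v\le C_0^2\theta a^2\tau^{\beta-1}\qquad\text{at time }\tau .
\]
Both functions are bounded subsolutions of $\Box f\le Ca\tau^{-1}f$. So their suprema at most double on $[\tau,2\tau]$, and the upper bounds in (\ref{ind}) follow from the choice of $\theta$. Then $|R|\le\sqrt{\hat u/t}$, so $\Box\hat u\ge-t^{-1/2}\hat u^{3/2}$. Since $y'=-t^{-1/2}y^{3/2}$, the maximum principle gives $\hat u\ge y$. On $B_0(o,\varrho')$ the old and new solutions have the same data at time $\tau$, so they join smoothly. This proves the claim.

Start from $\tau=2^{-j}b^{-2}$ with $j$ large, and iterate. Since $\beta<1$, the losses in (\ref{loss}) have a sum bounded independently of $j$ and $\varrho$. So $\mathsf P(\varrho,b^{-2})$ holds for every $\varrho$, and the corresponding flows satisfy $|Rm|\le at^{\beta-1}$.

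By Chen's estimate, these flows have uniform bounds on curvature and its derivatives on each compact subset of $M\times[0,b^{-2}]$. They all start from $g_0$, so the metrics have uniform local $C^m$ bounds with respect to $g_0$. As $\varrho\to\infty$, a subsequence converges smoothly to a Ricci flow on $M\times[0,b^{-2}]$ with $|Rm|\le at^{\beta-1}$. It is complete by (i). Its curvature at time $b^{-2}$ is at most $ab^2$, which is small. So Shi's theorem continues the flow to time $1$, with $|Rm|\le C\epsilon t^{\beta-1}$. Shi's derivative estimates on $[t/2,t]$ give the bounds for $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify (\ref{trace}) with $q=4$, $\beta=0$, and $C\epsilon$ in place of $\epsilon$. All quantities refer to $g_0$. Let $\psi\in C_0^1(B_x(r))$, and choose a smooth domain with $\operatorname{supp}\psi\subset\Omega\subset B_x(r)$. Let $T_s$ be its Dirichlet heat semigroup. In each case we have
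\begin{equation}\label{heat}
T_s|Rm|\le C\epsilon/s\qquad(0<s\le r^2).
\end{equation}
In case (a) this follows from domain monotonicity of the heat kernel. In case (b), the Sobolev inequalities imply volume doubling at scales up to $r_0$ and the bound
\[
p_s(y,z)\le\frac{Ce^{-d(y,z)^2/5s}}{\big(\Vol B_y(\sqrt s)\,\Vol B_z(\sqrt s)\big)^{1/2}},\qquad s\le r_0^2;
\]
see \cite[Section 5.2]{SC}. Doubling gives at most exponential volume growth at scale $\sqrt s$. Summing over a $\sqrt s$-net therefore yields (\ref{heat}). In case (c), the kernel of $T_s$ is at most $C(n)C_S^{n/2}s^{-n/2}e^{-d^2/5s}$; see \cite[Chapter 4]{SC}. Also $C_S^{n/2}\int_{\Omega\cap B_y(\rho)}|Rm|\le\epsilon\rho^{n-2}$ for all $\rho>0$. Summing over dyadic annuli yields (\ref{heat}).

Next we recall, following \cite{CD}, that
\begin{equation}\label{pseudo}
\|\psi-T_s\psi\|_4\le C\sqrt s\,\|\nabla\psi\|_4
\end{equation}
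with a universal constant. Let $p=\frac43$, $0\le f\in C_0^\infty(\Omega)$ and $f_\tau=T_\tau f$. Differentiating $\int f_\tau^p$ gives
\[
\int_0^\infty\!\!\int f_\tau^{p-2}|\nabla f_\tau|^2\le C\|f\|_p^p .
\]
H\"older's inequality gives $\|\nabla f_\tau\|_p^2\le\|f\|_p^{2-p}\int f_\tau^{p-2}|\nabla f_\tau|^2$. So $\int_0^\infty\|\nabla f_\tau\|_p^2\,d\tau\le C\|f\|_p^2$. Now (\ref{pseudo}) follows by duality from
\[
\langle\psi-T_s\psi,f\rangle=\int_0^s\langle\nabla\psi,\nabla f_\tau\rangle\,d\tau .
\]

Let $d\mu=|Rm|\,dV$. By Jensen's inequality, the symmetry of $T_s$ and (\ref{heat}),
\[
\|T_sf\|_{L^4(\mu)}\le(C\epsilon/s)^{1/4}\|f\|_4 .
\]
With $s_j=2^{-j}r^2$ we have $\psi=T_{r^2}\psi+\sum_{j\ge1}T_{s_j}(\psi-T_{s_j}\psi)$. Therefore
\[
\|\psi\|_{L^4(\mu)}\le C\epsilon^{1/4}\Big(r^{-1/2}\|\psi\|_4+\sum_{j\ge1}s_j^{1/4}\|\nabla\psi\|_4\Big).
\]
Since $\sum_js_j^{1/4}\le Cr^{1/2}$, this is the required inequality, and Theorem \ref{general} applies.
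\end{proof}

\begin{proof}[Proof of Corollary \ref{corXu}]
Put $\beta=1-\frac n{2p_0}$. Let $\psi\in C_0^1(B_x(r))$ with $r\le r_0$. H\"older's inequality, interpolation and (\ref{Xu}) give
\[
\int|Rm|\psi^2\le K_2\|\nabla\psi\|_2^{2-2\beta}\|\psi\|_2^{2\beta}\le K_2r^{2\beta-2}\int\big(r^2|\nabla\psi|^2+\psi^2\big).
\]
Apply Theorem \ref{general} with $q=2$, with $\sqrt T$ in place of $r_0$, and with $\epsilon=K_2T^\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
By H\"older's inequality we may assume $p\ge\frac12$. We smooth the double of the flat unit disc. For small $\eta$, let $f$ be a smooth even concave function on $[-1,1]$, with $f=1-|s|$ for $|s|\ge\eta$ and $|f''|\le C/\eta$. Let $M$ be the product of $(S^2,ds^2+f(s)^2d\vartheta^2)$ with $\mathbb R^{n-2}$.

The sectional curvature lies in $[0,C/\eta]$ and vanishes outside $\{|s|\le\eta\}$. This set occupies a fraction at most $C\min\{1,\eta/\min(r,1)\}$ of any ball of radius $r$. Hence for $r\le r_0$,
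\[
r^2\Big(\fint_{B_x(r)}|Rm|^p\Big)^{1/p}\le Cr_0^2\,\eta^{\frac1p-1},
\]
which is at most $\epsilon$ when $\eta$ is small.

A complete flow from this metric with $\sup t|Rm|<\infty$ has bounded curvature, by Chen's estimate. By the uniqueness theorem of Chen and Zhu \cite{CZ}, it is the product of the flow on $S^2$ with the flat factor. The sphere has area at most $2\pi$, and its area decreases at the rate $8\pi$. So this flow becomes singular no later than $t=\frac14$.
\end{proof}

These examples have $Rc\ge0$, so they satisfy the Sobolev inequality in Theorem \ref{main}(b) at all scales, with a dimensional constant. Since $r_0$ is arbitrary, for $p<1$ that theorem fails even if the existence time $r_0^2$ is replaced by any fixed fraction of $r_0^2$.

\end{document}
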